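# Rainbow stackings of proper edge-colourings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Defant and Kravitz asked whether, for odd $n$, any two proper edge-colourings of $K_n$ can be superimposed so that no edge lies on an edge of the same colour. We prove this for all large $n$. In fact, for large $n$ of either parity, the only pair that cannot be so superimposed is their example on $2^k-2$ vertices. The proof rests on two results of independent interest: a theorem on perfect matchings that avoid a conflict graph, and a robust Hall–Paige theorem for $\mathbb F_2^k$.

## 1. Introduction

Let $\chi$ and $\psi$ be edge-colourings, from a common palette, of the complete graphs on $n$-sets $X$ and $Y$. A *rainbow stacking* is a bijection $\sigma:X\to Y$ such that $\chi(xy)\ne\psi(\sigma(x)\sigma(y))$ for all distinct $x,y\in X$. Alon, Defant and Kravitz [2] introduced this notion and located the threshold for random colourings. Liu, Ma, Xiang and Yan [8] later determined the constant term of that threshold.

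Proper colourings need not have a rainbow stacking, as shown in [2] using a construction from [1]. Take $k\ge2$ and $0\ne u\in\mathbb F_2^k$, let $X=Y=\mathbb F_2^k\setminus\{0,u\}$, and colour $xy$ by $x+y$ in both graphs. A bijection $\sigma$ is a rainbow stacking exactly when the elements $x+\sigma(x)$ are distinct. These elements sum to zero, which $2^k-2$ distinct elements cannot do. Call a pair of colourings *exceptional* if it arises from this example by renaming the vertices of each graph and renaming the colours of the common palette.

Motivated by Ryser's conjecture on Latin squares, Alon, Defant and Kravitz asked whether every pair of proper colourings has a rainbow stacking when $n$ is odd [2, Question 3.3]. We give a complete classification for large $n$.

**Theorem 1.** *There is $n_0$ such that, for $n\ge n_0$, a pair of proper edge-colourings of $K_n$ has a rainbow stacking if and only if it is not exceptional. In particular, a rainbow stacking exists whenever $n\ge n_0$ and $n+2$ is not a power of $2$.*

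We do not compute $n_0$, and the question remains open for small odd $n$.

**Previous results.** The cases $n=3,5$ were checked in [2]. When both colourings are sum colourings of subsets of $\mathbb F_2^k$, Theorem 1 is the Boolean case of Müyesser and Pokrovskiy's characterisation of subsquares with transversals [12, Theorem 1.4]. The lopsided local lemma of Erdős and Spencer [5] handles colourings in which every colour is used at most $cn$ times, for a small constant $c$. I know of no stronger result on the question. Theorems on Latin squares, such as Montgomery's [10], do not apply directly, because the conflict relation defined next is not transitive.

### Conflict graphs

Elements of $X\times Y$ are *cells*, and rows and columns are *lines*. A *matching* is a set of cells with no two in a line. A *conflict graph* is a graph $H$ on the cells such that $N(v)\cup\{v\}$ is a matching for every cell $v$. Thus a cell has at most one neighbour in each line, and distinct cells of a line have disjoint neighbourhoods.

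Two proper colourings define a conflict graph: join $(x,a)$ to $(y,b)$ if $x\ne y$, $a\ne b$ and $\chi(xy)=\psi(ab)$. Rainbow stackings are exactly the perfect matchings that are independent in this graph.

A conflict graph has at most $n^4/6$ triangles. Only those close to this bound can fail to have an independent perfect matching.

**Theorem 2.** *For every $\eta>0$ and all large $n$, every conflict graph on $n\times n$ cells with at most $(1-\eta)n^4/6$ triangles has an independent perfect matching.*

Latin arrays correspond to disjoint unions of cliques, and in that case Theorem 2 is due to Montgomery, Pokrovskiy and Sudakov [11]. For general conflicts, the local lemma requires degrees at most a small multiple of $n$; see [4].

### A robust Hall–Paige theorem

Let $G=\mathbb F_2^k$ and $q=2^k$. We write the cells of $G\times G$ as triples $(x,y,z)$ with $x+y+z=0$. In Theorem 3 and its proof there are three types of line: *rows*, *columns* and *symbols*, obtained by fixing the *value* of the first, second or third coordinate.

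**Theorem 3.** *For every $c>0$ there is $\varepsilon>0$ such that the following holds for large $q$. Let $X,Y,Z\subseteq G$ satisfy $|X|=|Y|=|Z|\ge(1-\varepsilon)q$ and $\sum X+\sum Y+\sum Z=0$. Call the rows in $X$, the columns in $Y$ and the symbols in $Z$ required. Let $F$ be a set of cells and $J$ a graph on the cells such that:*

1. *$|F|\le\varepsilon q^2$;*
2. *each cell has at most one $J$-neighbour in each row and each column, and $\sum_{v\in L}\deg_J(v)\le\varepsilon q^2$ for each symbol $L$;*
3. *$|F\cap L|+\frac1q\sum_{v\in L}\deg_J(v)\le(1-c)q$ for each required line $L$.*

*Then some $J$-independent set of cells outside $F$ covers every required line exactly once and covers no other line.*

For empty $F$ and $J$, and with $q/(\log q)^{C}$ missing elements in place of $\varepsilon q$, this follows from [12, Theorem 1.1], which treats all groups.

Section 2 proves Theorem 2. Section 3 shows that pairs of colourings to which it does not apply are close to the sum colouring of $\mathbb F_2^k$. Section 4 proves Theorem 3, and Section 5 deduces Theorem 1.

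We use several known ideas: the Rödl nibble with equalising coin flips and the sparse–dense decomposition (see [9]), augmentation after a nibble [7], Keevash's random algebraic templates [6], and absorption of zero-sum sets [12]. The only results we quote are König's edge-colouring theorem, standard concentration inequalities, and the local lemma [3]. We use the last in this form: if each event has probability less than $1/2$ and is mutually independent of all the others outside a family of total probability at most $1/4$, then with positive probability none occurs.

Notation introduced within a section is local to it, except that $t(v)$ always denotes the number of ordered pairs of adjacent cells in $N(v)$. Thus $\sum_v t(v)$ is six times the number of triangles.

## 2. Proof of Theorem 2

Put $\delta=10^{-3}$ and $\Delta=10^8$. Choose $\varepsilon>0$ sufficiently small in terms of $\eta$, and put $\rho_0=\varepsilon^{4/\varepsilon}$. Choose $0<\theta\le\delta\rho_0/5$ so that $\theta^{-1}\log(1/\rho_0)$ is an integer. These constants are fixed as $n\to\infty$, and all error terms are uniform.

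Call a cell $v$ *dense* if $t(v)>(1-\varepsilon)n^2$, and *sparse* otherwise.

### Step 1: a nearly regular set with few edges to dense cells

**Lemma 4.** *There are $\gamma\in[\eta/2,1]$ and a set $S$ of at most $(\gamma+4\varepsilon)n^2$ cells such that every line contains at least $\gamma n$ cells of $S$, and every dense cell has at most $8\varepsilon n$ neighbours in $S$.*

*Proof.* For dense $v$, let $Q(v)=\{u\in N(v):|N(u)\cap N(v)|\ge3n/4\}$. Since $t(v)\le n^2-\frac n4(n-|Q(v)|)$, we have $|Q(v)|\ge(1-4\varepsilon)n$. Also
$$\sum_{u\in N(v)}\bigl(n-|N(u)\cap N(v)|\bigr)\le\varepsilon n^2.$$

Suppose $Q(v)$ meets $Q(v')$. Then $|N(v)\cap N(v')|\ge n/2$. By averaging, some $u\in N(v)\cap N(v')$ has
$$|N(u)\cap N(v)|+|N(u)\cap N(v')|\ge(2-4\varepsilon)n.$$
Hence $|N(v)\cap N(v')|\ge(1-4\varepsilon)n$, and so $|N(v)\setminus Q(v')|\le8\varepsilon n$.

Take a maximal family $Q(v_1),\dots,Q(v_j)$ of disjoint sets of this kind. Let $S$ be the complement of their union, and let $\gamma=1-j/n$. The set $N(v_i)$ spans at least $(1-3\varepsilon)n^3$ ordered triangles, so $\sum_{u\in Q(v_i)}t(u)\ge(1-7\varepsilon)n^3$. The hypothesis therefore gives $\gamma\ge\eta/2$. The remaining assertions follow from maximality and the fact that each $Q(v_i)$ is a matching of size at least $(1-4\varepsilon)n$. ∎

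### Step 2: the nibble

We delete cells at the rate that would occur in a Latin square. The degrees of sparse cells then decay, on average, faster than the sizes of lines.

For a set $B$ of cells, let $t_B(v)$ count ordered pairs of adjacent cells in $N(v)\cap B$. A *$\rho$-state* consists of sets $R\subseteq X$ and $C\subseteq Y$ of *live* lines, a set $W$ of cells, and an independent matching $M$. We require that $M$ avoids the live lines, that no cell of $W$ has a neighbour in $M$, and that $|M|\ge(1-5\theta)(1-\rho)n$. With $P=R\times C$ and $A=P\cap W$, we also require the following.

**(a)** $|R|,|C|=\rho n+o(n)$ and $|A\cap S|=\rho^3|S|+o(n^2)$.

**(b)** Every line contains $\rho n+o(n)$ cells of $W$. For distinct rows $x,x'$, there are $\rho^2n+o(n)$ columns $a$ with $(x,a),(x',a)\in W$.

**(c)** Every live line $L$ has $|L\cap A|=\rho^2n+o(n)$ and $|L\cap A\cap S|=\rho^2|L\cap S|+o(n)$.

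**(d)** Every cell $v$ has $t_P(v)=\rho^4t(v)+o(n^2)$ and
$$|N(v)\cap P|=\rho^2|N(v)|+o(n),\qquad |N(v)\cap P\cap S|=\rho^2|N(v)\cap S|+o(n).$$

**(e)** For every line $L$,
$$\sum_{\substack{v\in L\cap W\\ v\text{ sparse}}}|N(v)\cap A|\le\rho^{3+\varepsilon/4}n^2+o(n^2),\qquad
\sum_{\substack{v\in A\\ v\text{ sparse}}}|N(v)\cap A|\le\rho^{5+\varepsilon/4}n^3+o(n^3).$$

**Lemma 5.** *A $\rho_0$-state exists.*

*Proof.* Taking all lines, all cells and $M=\emptyset$ gives a $1$-state. It suffices to pass from a $\rho$-state to a $\rho e^{-\theta}$-state, since this is done a bounded number of times.

Let $\lambda(v)=|N(v)\cap A|/(\rho^2n)$. By (d), $\lambda(v)\le1+o(1)$. Sample $\lfloor\theta\rho n\rfloor$ cells independently and uniformly from $A$, and update the state as follows.

- The row and column of every sample cease to be live.
- All neighbours of samples are removed from $W$.
- Each $v\in W$ also tosses an independent coin, and is removed with probability $1-\min\{1,e^{-\theta(1-\lambda(v))}\}$.
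- A sample joins $M$ unless it is adjacent to, or shares a line with, another sample.

We have $|A|=\rho^3n^2+o(n^2)$. The expected number of rejected samples is therefore at most $(3\theta^2\rho+o(1))n$. With probability at least $1/5$, at most $4\theta^2\rho n$ are rejected. In that case $M$ gains at least $(1-5\theta)(\rho-\rho e^{-\theta})n$ cells, as required.

*Expectations.* A set $B$ of $O(n)$ cells contains no sample with probability
$$\exp\bigl(-\theta|B\cap A|/(\rho^2n)\bigr)+o(1).$$
So a live line stays live, and a cell of $W$ stays in $W$, with probability $e^{-\theta}+o(1)$. These probabilities multiply, up to $o(1)$, when the lines and neighbourhoods involved pairwise share $O(1)$ cells. This holds for two distinct lines, for a line and a neighbourhood, and for the neighbourhoods of two cells in one column. It gives the expectations required in (a)–(d). In (c), we count the cells that stay in $W$ and whose other line stays live, whether or not $L$ does.

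For (e), fix a sparse $v\in W$ and put $d=|N(v)\cap A|$. For $u\in N(v)\cap A$, let
$$c_u=|N(u)\cap N(v)\cap A|/(\rho^2n)\le1+o(1).$$
The probability that $v$ stays in $W$ and $u$ stays in $A$ is $e^{-4\theta+\theta c_u}+o(1)$. We have both $t_A(v)\le d^2$ and $t_A(v)\le(1-\varepsilon)\rho^4n^2+o(n^2)$. Taking the geometric mean gives
$$\sum_u c_u=\frac{t_A(v)}{\rho^2n}\le(1-\varepsilon/2)d+o(n).$$
By convexity, $e^{\theta c}\le1+(e^\theta-1)c$ for $c\in[0,1]$. The expected contribution of $v$ to the first sum in (e) is thus at most
$$e^{-4\theta}\bigl(1+(e^\theta-1)(1-\varepsilon/2)\bigr)d+o(n)\le e^{-(3+\varepsilon/4)\theta}d+o(n).$$
In the second sum, the two lines of $v$ must also stay live, which gives a further factor $e^{-2\theta}$.

*Concentration.* Each of the $O(n^2)$ quantities has a permitted error $o(n^r)$, with $r\in\{1,2,3\}$. One sample removes at most $3n$ cells from $A$, at most one cell of $W$ from any line, and at most two cells of $P$ from any neighbourhood. In the first sum of (e), each $u$ is adjacent to at most one $v\in L$. Hence changing one sample changes each quantity by $O(n^{r-1})$. The squares of the effects of the coins sum to $O(n^{2r-1})$. By the bounded differences inequality, with probability $1-o(1)$ every quantity is within $n^{r-1/3}$ of its mean. ∎

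### Step 3: matching most of the live lines

Fix a $\rho$-state with $\rho=\rho_0$, so that $\rho^{\varepsilon/4}=\varepsilon$, and let $B=A\cap S$. Apply (e) to sparse cells, and Lemma 4 and (d) to dense cells. For every line $L$, this gives
$$\sum_{v\in L\cap W}|N(v)\cap B|\le10\varepsilon\rho^3n^2,\qquad \sum_{v\in B}|N(v)\cap B|\le10\varepsilon\rho^5n^3.\tag{1}$$

Form $B'\subseteq B$ by keeping each cell independently with probability $\Delta/(\gamma\rho^2n)$. View $B'$ as a bipartite graph on $R\cup C$. The degree of a live line $L$ is binomial, with mean $m_L\ge\Delta-o(1)$ by (c). By (a),
$$\sum_L|m_L-\Delta|\le8\Delta\varepsilon\rho n/\gamma+o(n).$$
The expected number of edges that must be deleted to make the maximum degree at most $\Delta$ is at most
$$\sum_L\bigl(\sqrt{m_L}+|m_L-\Delta|\bigr)\le3\sqrt\Delta\,\rho n.$$
Also $\mathbb E|B'|\ge\Delta\rho n-o(n)$. By König's theorem, a largest matching in $B'$ misses at most $3\rho n/\sqrt\Delta+o(n)$ live rows in expectation. So it has size at least $(1-\delta)\rho n$ with probability at least $1/2$.

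By (1), the expected number of $H$-edges within $B'$ is at most $10\varepsilon\Delta^2\rho n/\gamma^2$. Their number is therefore at most $\delta\rho n$ with probability at least $3/4$.

Again by (1), the number of cells of $L\cap W$ with a neighbour in $B'$ is bounded by a binomial variable of mean at most $10\varepsilon\Delta\rho n/\gamma$. By Chernoff's bound, with probability $1-o(1)$ it is at most $\delta\rho n$ for every line $L$.

Fix an outcome with all three properties. Take a largest matching in $B'$, delete one cell from each adjacent pair, and add the rest to $M$. Now $M$ is an independent matching of size at least $n-3\delta\rho n$, and in each line at most $\delta\rho n$ cells of $W$ have a neighbour in $M$.

### Step 4: augmentation

We repeatedly enlarge $M$ by replacing three of its cells with four. This introduces at most $12\delta\rho n$ cells in total. Let $W'$ be the set of cells of $W$ with no neighbour in the current $M$. At every stage, $W\setminus W'$ has at most $13\delta\rho n\le\rho n/50$ cells in each line.

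By (b), for every $U\subseteq X$ we have $\sum_a\bigl(|W\cap(U\times\{a\})|-\rho|U|\bigr)^2=o(n^3)$. By Cauchy–Schwarz,
$$|W\cap(U\times V)|=\rho|U||V|+o(n^2)\qquad\text{for all }U\subseteq X,\ V\subseteq Y.\tag{2}$$

Regard $M$ as a partial injection, and let $x$ and $a$ be an unmatched row and column. Put
$$U=\{y:(x,M(y))\in W'\},\qquad V=\{M(w):(w,a)\in W'\},$$
where $y$ and $w$ range over matched rows. Both sets have size at least $\rho n/2$.

By (2), all but $o(n)$ columns contain at least $0.9\rho|U|$ cells of $W$ in the rows of $U$. At most $n/20$ columns lose more than $0.4\rho|U|$ of these in passing to $W'$. So all but $n/10$ columns contain at least $\rho|U|/2$ cells of $W'$ in the rows of $U$. The analogous statement holds for rows and $V$.

At least $n/2$ cells $(z,M(z))$ therefore have both a row and a column of this kind. Hence there are $\Omega(n^3)$ triples $(y,z,w)$ of matched rows for which
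$$(x,M(y)),\quad(y,M(z)),\quad(z,M(w)),\quad(w,a)$$
all lie in $W'$. Only $O(n^2)$ triples have a repeated entry. Only $O(n^2)$ make two of the four cells adjacent: for each pair, varying one of $y,z,w$ moves one cell along a line and fixes the other.

For any remaining triple, replace the cells of $M$ in rows $y,z,w$ by these four cells. This gives a larger independent matching. Repeating until $M$ is perfect proves Theorem 2. ∎

## 3. Many triangles force a Boolean group

**Proposition 6.** *Consider a sequence of pairs of proper colourings, with $n\to\infty$, whose conflict graphs satisfy $\sum_vt(v)=(1-o(1))n^4$. Then there are a group $G=\mathbb F_2^k$ of order $(1+o(1))n$, sets $X_0\subseteq X$ and $Y_0\subseteq Y$ of size $n-o(n)$, injections $f_X:X_0\to G$ and $f_Y:Y_0\to G$, and an injection $\kappa$ from $G$ to the palette (enlarged if necessary), such that*
$$\chi(xy)=\kappa(f_X(x)+f_X(y)),\qquad\psi(ab)=\kappa(f_Y(a)+f_Y(b))$$
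*for all but $o(n^2)$ pairs in $X_0$ and in $Y_0$, respectively.*

*Proof.* By averaging, some row contains $m=n-o(n)$ cells $v$ with $t(v)=(1-o(1))n^2$, uniformly. Their neighbourhoods are disjoint matchings of size $n-o(n)$. Extend them to bijections $\phi_1,\dots,\phi_m:X\to Y$. Each $\phi_i$ preserves the colours of all but $o(n^2)$ pairs, and any two agree at only $o(n)$ points.

Write $\chi(x,y)=\chi(xy)$, and give all pairs $(x,x)$ one new colour. Then $\chi(x,\cdot)$ is injective for every $x$. For a permutation $\pi$ of $X$, let $D(\pi)$ be the proportion of $(x,y)\in X^2$ with $\chi(\pi x,\pi y)\ne\chi(x,y)$. Clearly $D(\pi\pi')\le D(\pi)+D(\pi')$ and $D(\pi^{-1})=D(\pi)$. The permutations $\pi_i=\phi_1^{-1}\phi_i$ satisfy $D(\pi_i)\le\alpha$ for some $\alpha=o(1)$. Put $\mathcal P_j=\{\pi:D(\pi)\le j\alpha\}$.

*Rigidity.* If $\pi$ fixes $x$ and moves $y$, then it changes the colour of $xy$. So if $\pi$ moves a proportion $d$ of the points, then $D(\pi)\ge2d(1-d)\ge\min(d,1-d)$. Consequently the normalised Hamming distance between two members of $\mathcal P_6$ is at most $12\alpha$ or at least $1-12\alpha$. Call them *close* in the first case. This is an equivalence relation, and no two of the $\pi_i$ are close.

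Call $x$ *reliable* for $\pi$ if $\chi(\pi x,\pi y)=\chi(x,y)$ for more than $3n/4$ points $y$. Let $\Gamma(\pi)=\{(x,\pi x):x\text{ reliable}\}$, so that $|\Gamma(\pi)|\ge(1-4D(\pi))n$. If $\Gamma(\pi)$ meets $\Gamma(\pi')$, then properness forces $\pi$ and $\pi'$ to agree at more than $n/2$ points. Thus non-close members of $\mathcal P_6$ have disjoint sets $\Gamma$. It follows that $\mathcal P_6$ has at most $(1+o(1))n$ classes.

*The group.* Let $\pi\in\mathcal P_4$. The families $(\pi_i)$ and $(\pi\pi_i)$ each occupy $m$ classes, so some $\pi\pi_i$ is close to some $\pi_j$. Hence $\pi$ is close to $\pi_j\pi_i^{-1}\in\mathcal P_2$.

Composition therefore defines a product on the set $G$ of classes of $\mathcal P_2$. It is well defined and associative by the bi-invariance of Hamming distance and the triangle inequality. There are an identity and inverses, so $G$ is a group, of order $(1+o(1))n$. Choose representatives $\tau_g\in\mathcal P_2$. The distance between $\tau_g\tau_h$ and $\tau_{gh}$ is at most $12\alpha$.

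Choose $x\in X$ and $g,h\in G$ independently and uniformly. The disjoint sets $\Gamma(\tau_h)$ cover all but $o(n^2)$ of $X^2$, so $(x,\tau_hx)$ is within total variation distance $o(1)$ of uniform. Thus, with probability $1-o(1)$,
$$\chi(\tau_gx,\tau_{gh}x)=\chi(\tau_gx,\tau_g\tau_hx)=\chi(x,\tau_hx).$$
We can therefore fix $x_0$ such that $\xi(h)=\tau_hx_0$ takes $n-o(n)$ distinct values and, with $\kappa(h)=\chi(x_0,\xi(h))$,
$$\chi(\xi(g),\xi(gh))=\kappa(h)\quad\text{for all but }o(n^2)\text{ pairs }(g,h).\tag{3}$$

*The exponent.* Apply (3) to $(g,h)$ and $(gh,h^{-1})$. Since $\chi$ is symmetric, $\kappa(h)=\kappa(h^{-1})$ for all but $o(n)$ elements $h$. By properness, $\kappa$ takes $n-o(n)$ distinct values. So $h^2=1$ for all but $o(n)$ elements $h$.

Such an $h$ commutes with every $g$ satisfying $g^2=(gh)^2=1$. These $g$ make up more than half of $G$, so $h$ is central. The central elements with square $1$ thus form a subgroup of more than half the order of $G$. Hence $G\cong\mathbb F_2^k$.

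Let $X_0=\xi(G)$ and let $f_X$ be a right inverse of $\xi$. Put $Y_0=\phi_1(X_0)$ and $f_Y=f_X\phi_1^{-1}$. Finally, make $\kappa$ injective by changing $o(n)$ of its values to new colours. This affects only $o(n^2)$ pairs in (3). ∎

## 4. Proof of Theorem 3

Fix $c$, and consider a sequence of instances with $\varepsilon\to0$ and $q\to\infty$. It suffices to prove the conclusion for all sufficiently late instances. Implicit constants may depend on $c$.

We may delete all edges of $J$ between cells that share a line. By hypothesis 2, $J$ has maximum degree at most $q$ and degree sum at most $\varepsilon q^3$. Give rows, columns and symbols the *types* $0,1,2$.

### Step 1: the template

Identify $G$ with $\mathbb F_4^a\times\mathbb F_8^b$, where $b\in\{0,1\}$. Let $A$ be multiplication by $(\omega,\beta)$, where $\omega^2=\omega+1$ and $\beta^3=\beta+1$. Then $A^{21}=1$, and $B:=A+1$ equals $A^{17}$. The *template*
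$$T=\{\langle u\rangle:u\in G\},\qquad\langle u\rangle=(u,Au,Bu),$$
covers every line exactly once.

Every cell $e=(x,y,z)$ has a unique expression $e=\langle p\rangle+(d,Bd,Ad)$, namely with $d=Ax+y$ and $p=x+d$. Let $R$ be the permutation of the cells given by $(p,d)\mapsto(p,Ad)$. Put
$$K(e)=\{R^ie:0\le i<21\},\qquad T(e)=\{\langle p+A^id\rangle:0\le i<21\}.$$
Both $A$ and $B$ permute the orbit $\{A^id\}$. Hence $K(e)$ and $T(e)$ cover the same lines, each exactly once. If $e$ is a uniformly random cell, then each $R^ie$ is a uniform cell and each $\langle p+A^id\rangle$ is uniform in $T$.

Write $\bar s$ for the $\mathbb F_4^a$-component of $s\in G$. The *index* of a line of type $j$ and value $s$ is $\omega^{-j}\bar s$. The lines of $e$ have indices $\bar p+\omega^i\bar d$ for $i=0,1,2$. Therefore
$$T(e)\cap T(e')\ne\emptyset\ \Longrightarrow\ \text{a line of $e$ and a line of $e'$ have the same index.}\tag{4}$$

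### Step 2: randomising and cleaning the template

Let $\mathcal A$ be the group of maps
$$(x,y,z)\mapsto(Px+s,\ Py+s',\ Pz+s+s'),\qquad P\in\mathrm{GL}_k(\mathbb F_2),\quad s,s'\in G.$$
These maps preserve the hypotheses and conclusion of the theorem.

**Lemma 7.** *After changing coordinates by an element of $\mathcal A$, there is a $J$-independent set $T_0\subseteq T\setminus F$ of size $q-o(q)$, covering only required lines, for which the following hold. Call a cell usable if it is outside $F$ and has no $J$-neighbour in $T_0$.*

*(i) All but $o(q^2)$ cells are usable, and each required line contains at least $cq/2$ usable cells.*

*(ii) There are only $o(q^2)$ pairs $(r,e)$ of cells on a common line, allowing $r=e$, such that $r$ has a $J$-neighbour in $K(e)$.*

*Proof.* We keep the data fixed and transport $T$ and $R$ by a uniformly random $\Phi\in\mathcal A$. Let $T'=\Phi(T)$. Each cell lies in $T'$ with probability $1/q$.

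We first prove a variance bound. Fix a cell $v$ and a function $w$ from cells to $[0,D]$. Condition on $v\in T'$, and let $\Sigma=\sum_{u\in T'\setminus\{v\}}w(u)$ have conditional mean $\mu$. We claim that
$$\mu\le\frac1{q-2}\sum_uw(u),\qquad\operatorname{Var}\Sigma=O(D\mu).\tag{5}$$

Translate so that $v=0$. The conditional law of $T'$ is invariant under $\mathrm{GL}_k(\mathbb F_2)$. This group is transitive on the $(q-1)(q-2)$ cells sharing no line with $v$, so each lies in $T'$ with probability $1/(q-2)$. This bounds $\mu$.

Call a pair $u=(x,y,z)$, $u'=(x',y',z')$ of such cells *generic* if $x,y,x',y'$ are linearly independent over $\mathbb F_2$. By transitivity, a generic pair lies in $T'$ with probability at most $1/((q-4)(q-8))$. In a non-generic pair, some coordinate of $u'$ lies in the span of $x,y$. For each $u$, at most $12$ cells $u'\in T'$ have this property. Hence
$$\mathbb E\Sigma^2\le(1+O(1/q))\mu^2+12D\mu.$$
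As $\mu\le Dq$, this proves (5).

For a required line $L$, let $w_L(u)$ be the number of $J$-neighbours of $u$ in $L$, and let $m_L=\frac1q\sum_uw_L(u)$. Hypothesis 3 says that $|F\cap L|+m_L\le(1-c)q$. Call $v\in T'$ *excessive* if, for some required $L$ with $w_L(v)>0$,
$$\sum_{\substack{u\in T'\setminus\{v\}\\ w_L(u)\le w_L(v)}}w_L(u)>m_L+cq/4.$$
Apply (5) with $D=w_L(v)$. By Chebyshev's inequality, this event has conditional probability $O(w_L(v)/q)$. Summing over $L$ gives $O(\deg_J(v)/q)$. So the expected number of excessive cells is $O(\varepsilon q)$.

Obtain $T_0$ from $T'$ by deleting every cell that is excessive, has degree greater than $\sqrt\varepsilon q$, lies in $F$, lies on a line that is not required, or has a $J$-neighbour in $T'$. The expected number deleted is $O(\sqrt\varepsilon q)$.

At most $(\varepsilon+\sqrt\varepsilon)q^2$ cells are unusable. For a required line $L$, considering a cell of $T_0$ that maximises $w_L$ gives
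$$\sum_{u\in T_0}w_L(u)\le m_L+cq/4+\sqrt\varepsilon q\le m_L+cq/2.$$
This proves (i).

Finally, $\mathcal A$ is transitive on ordered pairs of cells sharing no line. So $\Phi$ maps any fixed pair of cells to an edge of $J$ with probability $O(\varepsilon/q)$. There are $O(q^3)$ triples $(r,e,i)$ with $r,e$ on a common line and $0\le i<21$. Considering the pairs $(r,R^ie)$ shows that the expected count in (ii) is $O(\varepsilon q^2)$. By Markov's inequality, some $\Phi$ satisfies both (ii) and $|T_0|=q-o(q)$. ∎

### Step 3: dividing the uncovered lines

The required lines missed by $T_0$ consist of $h=o(q)$ lines of each type, and their values sum to zero. If $h=0$, we are done. Otherwise split them into triples $U_1,\dots,U_h$, each with one line of each type. Let $\sigma_i$ be the sum of the values in $U_i$.

Since $\sum\sigma_i=0$ and $h<q$, there are nonzero $\tau_i\in G$, indexed cyclically, with $\tau_{i-1}+\tau_i=\sigma_i$. Greedily choose disjoint pairs $\{\langle u_i\rangle,\langle u_i+\tau_i\rangle\}\subseteq T_0$. This is possible because, for each $i$, the template splits into $q/2$ such pairs, of which only $o(q)$ are unavailable. Remove these cells from $T_0$, leaving $T_1$.

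Exchanging the rows of the $i$th pair gives two triples of lines, each with sum $\tau_i$. Add one to $U_i$ and the other to $U_{i+1}$. The required lines missed by $T_1$ are now partitioned into $h$ *tasks*. Each task has three lines of each type, with values summing to zero.

### Step 4: an absorber for one task

List the lines of a task as $L_i$, for $i\in\mathbb Z_9$, with $L_i$ of type $i\bmod3$. Take abstract vertices $v_i,w_i$ for $i\in\mathbb Z_9$, and one more vertex $u$. Consider the following triangles.

| | for $i\in\mathbb Z_9$ | for $i=0,3,6$ |
|---|---|---|
| positive | $v_iv_{i+1}w_i$ | $w_iw_{i+1}w_{i+2}$ and $w_{i+2}w_{i+3}u$ |
| negative | $v_{i+1}w_iw_{i+1}$ | $w_iw_{i+2}u$ |

Each *outer* edge $v_iv_{i+1}$ lies in one positive triangle and no negative triangle. Every other edge lies in exactly one triangle of each sign.

Put $v_i$ in class $i$, $w_i$ in class $i+2$, and $u$ in class $0$, modulo $3$. An edge between classes $j$ and $j+1$ has type $j$. Every listed triangle has one edge of each type.

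Because the task has sum zero, we can fix potentials $\varphi(v_i)\in G$ such that $\varphi(v_i)+\varphi(v_{i+1})$ is the value of $L_i$. Give the *random vertices* $w_i$ and $u$ independent uniform potentials in $G$. An edge now represents the line of its type whose value is the sum of the potentials at its ends. Each triangle represents a cell.

The nine *root* triangles $v_iv_{i+1}w_i$ give independent cells, uniform on the respective lines $L_i$. Every other triangle has at least two random vertices, so its cell is uniform among all cells.

The *new cells* are the positive cells together with the cells of $K(e)\setminus\{e\}$ for each negative cell $e$. Counted with multiplicity, they cover exactly the task and the lines covered by the twelve sets $T(e)$. Call the outcome *valid* if:

- the twelve sets $T(e)$ are disjoint subsets of $T_1$;
- all new cells are usable;
- no two new cells are adjacent in $J$.

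In a valid outcome, no line is covered twice by new cells.

**Lemma 8.** *The outcome is valid with probability at least $(c/2)^9-o(1)$.*

*Proof.* All root cells are usable with probability at least $(c/2)^9$. By uniformity, with probability $1-o(1)$ all other new cells are usable and all the sets $T(e)$ lie in $T_1$.

Consider two distinct non-outer edges. The difference of their indices is a nonconstant affine function of the projected potentials, with coefficients in $\mathbb F_4$, unless the edges have the same type and the same random ends. The only distinct edges with the same random ends are $v_iw_i$ and $v_{i+1}w_i$, and these have different types. So the indices agree with probability $4^{-a}\le8/q$. By (4), the sets $T(e)$ are disjoint with probability $1-o(1)$.

Every new cell has the form $R^ie$, where $e$ is the cell of a triangle. We check that any two are adjacent with probability $o(1)$.

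1. *They come from the same negative triangle.* Use Lemma 7(ii) with $r=e$, noting that $K(R^ie)=K(e)$.
2. *They come from distinct non-root triangles.* These have different sets of random vertices, so, say, the second has a random vertex outside the first. Given all other potentials, the second cell is uniform on $q$ cells. The first cell is uniform, so its expected degree is at most $\varepsilon q$. The probability is at most $\varepsilon$.
3. *One is a root, and the other comes from a non-root triangle sharing no edge with it.* That triangle either avoids the random vertex of the root or has three random vertices. So the two cells are independent, and the probability is at most $1/q$.
4. *One is a root $r$, and the other comes from a negative triangle sharing an edge with it.* If $e$ is the cell of that triangle, then $(r,e)$ is uniform on $q^2$ pairs of cells sharing a line. Use Lemma 7(ii).
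5. *Both are roots.* They are independent, and hypothesis 2 allows at most $\max(q,\varepsilon q^2)$ edges of $J$ between two lines. ∎

### Step 5: absorbing all tasks

Choose a uniformly random valid outcome for each task, independently. Let $E_{ij}$ be the event that tasks $i$ and $j$ use a common cell of $T_1$ or have $J$-adjacent new cells. By Lemma 8, conditioning on validity increases the probability of $E_{ij}$ by at most a constant factor. So we estimate it without the conditioning.

A common template cell occurs with probability $O(1/q)$. So does an adjacency involving a non-root cell. Roots on lines $L$ and $L'$ are adjacent with probability $e_J(L,L')/q^2$, where $e_J$ counts adjacent pairs. This is at most $1/q$ if $L$ is a row or column. If $L$ is a symbol, its sum over all lines $L'$ is at most $3\varepsilon$. Since the tasks are disjoint, for every $i$ we get
$$\sum_{j\ne i}\mathbb P(E_{ij})=O(h/q+\varepsilon)=o(1).$$

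The event $E_{ij}$ is mutually independent of the events involving neither $i$ nor $j$. By the local lemma, some choice avoids all the $E_{ij}$. Remove all the sets $T(e)$ from $T_1$ and add all the new cells. The resulting set avoids $F$, is $J$-independent, and covers precisely the required lines, once each. ∎

## 5. Proof of Theorem 1

We have seen that exceptional pairs have no rainbow stacking. Suppose there is a sequence of non-exceptional pairs without rainbow stackings, with $n\to\infty$. By Theorem 2, their conflict graphs $H$ satisfy the hypothesis of Proposition 6. Take $G,X_0,Y_0,f_X,f_Y,\kappa$ from that proposition, and put $q=|G|=(1+o(1))n$.

### Labelling the vertices

For $x\in X$ and $g\in G$, let
$$\mu_x(g)=\bigl|\{y\in X_0\setminus\{x\}:\chi(xy)=\kappa(g+f_X(y))\}\bigr|.$$
Give $x$ the *label* $g$ if $\mu_x(g)>q/2$. Call $x$ *free* if it has no label.

Injectivity of $\kappa$ gives $\sum_g\mu_x(g)\le q$, and properness gives $\sum_x\mu_x(g)\le q$. So labels are unique, and distinct vertices have distinct labels. All but $o(q)$ vertices $x\in X_0$ receive the label $f_X(x)$. We identify the set $X_1$ of labelled vertices with its set of labels, and define $Y_1\subseteq G$ in the same way.

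Call a pair $xy$ in $X_1$ *wrong* if $\chi(xy)\ne\kappa(x+y)$, and let $w(x)$ count the wrong pairs containing $x$. Then
$$w(x)\le q/2+o(q)\quad(x\in X_1),\qquad\sum_{x\in X_1}w(x)=o(q^2).\tag{6}$$
For every free $x$ and every $g\in G$,
$$\bigl|\{y\in X_1:\chi(xy)=\kappa(g+y)\}\bigr|\le q/2+o(q).\tag{7}$$
The same definitions and bounds apply to $Y$. The *symbol* of a cell $(x,a)\in X_1\times Y_1$ is $x+a$.

### A criterion for completing a matching

Let $M_0$ be an independent matching of size $o(q)$ covering all free vertices. Let $X'\subseteq X_1$ and $Y'\subseteq Y_1$ be the uncovered vertices, and put
$$d=q-|X'|=o(q),\qquad s_0=\sum X'+\sum Y'.$$
Let $F$ be the set of cells of $X_1\times Y_1$ with a neighbour in $M_0$. Call a symbol *heavy* if more than $0.7q$ cells of $F$ have that symbol.

**Lemma 9.** *If some $d$-set $D\subseteq G$ has sum $s_0$ and contains every heavy symbol, then $M_0$ extends to a rainbow stacking.*

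*Proof.* Let $J$ consist of the edges of $H$ between cells of $X_1\times Y_1$ with different symbols. If $(x,a)$ and $(y,b)$ are adjacent in $J$, then $xy$ or $ab$ is wrong. Hence $\deg_J(x,a)\le w(x)+w(a)$. By (6), the degree sum is $o(q^2)$ on each symbol, and at most $(1/2+o(1))q^2$ on each row or column.

The set $F$ has $o(q)$ cells in each row and column. Since $\sum G=0$, Theorem 3 applies to $X'$, $Y'$ and $G\setminus D$ with $c=1/4$. The cells it provides have distinct symbols and are $J$-independent, so they are $H$-independent. They avoid $F$, so they complete $M_0$. ∎

We will use the following fact.

$(\ast)$ *If $3\le d=o(q)$, then every set of at most $d-3$ elements of $G$ extends to a $d$-set with any prescribed sum.*

To see this, extend the set arbitrarily to size $d-3$ and add a uniformly random triple with the necessary sum. A repetition occurs with probability $O(d/q)$. Note also that a $1$-set can have any sum, and a $2$-set any nonzero sum.

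### Case 1: there are free vertices

Suppose there are $r_X$ free vertices in $X$ and $r_Y$ in $Y$, and put $r=r_X+r_Y$. Then $1\le r=o(q)$. We match the free vertices to labelled vertices, one at a time.

Consider a free $x\in X$; the argument for $Y$ is symmetric. For $a\in Y_1$ and $s\in G$, let $q\,m_a(s)$ be the number of neighbours of $(x,a)$ in $X_1\times Y_1$ with symbol $s$. Since $H$ is a conflict graph,
$$\sum_sm_a(s)\le1,\qquad\sum_am_a(s)\le1.$$
If $(y,b)$ is such a neighbour, then either $ab$ is wrong or $\chi(xy)=\kappa(a+s+y)$. By (6) and (7), all but $o(q)$ choices of $a$ satisfy $\max_sm_a(s)\le0.6$.

Let $m$ be the sum of the corresponding vectors for the cells already chosen. Then $\sum_a m_a\cdot m\le r$, so at most $q/2$ choices of $a$ have $m_a\cdot m>2r/q$. At most $2r$ choices are already used or make $(x,a)$ adjacent to an earlier cell. At the last step, at most one choice makes $s_0=0$. Choose $a$ avoiding all these exceptions.

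We obtain an independent matching $M_0$ of size $r$ with $s_0\ne0$. The vectors $m^{(1)},\dots,m^{(r)}$ of its cells have entries at most $0.6$, and
$$\sum_{i\ne j}m^{(i)}\cdot m^{(j)}\le4r^2/q=o(r).$$
If $s$ is heavy, then $\ell=\sum_im^{(i)}(s)>0.7$, and so
$$\sum_{i\ne j}m^{(i)}(s)\,m^{(j)}(s)\ge\ell^2-0.6\ell>0.07.$$
Thus there are only $o(r)$ heavy symbols.

Here $d=q-n+r$. Since $n-r_X\le q$ and $n-r_Y\le q$, we have $d\ge\max(r_X,r_Y)\ge r/2$. So $d\ge1$, and at most $d/10$ symbols are heavy. In particular, either none is heavy or at most $d-3$ are. As $s_0\ne0$, fact $(\ast)$ and the note after it supply the set $D$ in Lemma 9. This is a contradiction.

### Case 2: there are no free vertices

Now $X,Y\subseteq G$. Take $M_0=\emptyset$, so that no symbol is heavy and $d=q-n$. If $d=0$, then $s_0=0$ and $D=\emptyset$ works. For $d>0$, a suitable $D$ exists unless $d=2$ and $s_0=0$. We may therefore assume that
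$$n=q-2,\qquad\sum X=\sum Y.$$

Suppose two distinct cells of $X\times Y$ with the same symbol are not adjacent in $H$. Take these two cells as $M_0$. Then $d=4$ and $s_0=0$. Since $|F|\le2q$, at most two symbols are heavy. Take three distinct symbols including the heavy ones, and add their sum as a fourth. This is a $4$-set with sum zero, so Lemma 9 gives a contradiction.

Hence $\chi(xy)=\psi(ab)$ whenever $x+y=a+b\ne0$. Every nonzero element of $G$ is a sum of two elements of $X$, and also of two elements of $Y$. So there is a function $\kappa'$ on $G\setminus\{0\}$ with $\chi(xy)=\kappa'(x+y)$ and $\psi(ab)=\kappa'(a+b)$ for all edges.

For distinct nonzero $g,g'$, some $x$ satisfies $x,x+g,x+g'\in X$. By properness, $\kappa'$ is therefore injective. Finally, the two points missing from $X$ have the same sum $u\ne0$ as the two missing from $Y$. After translating each set, which changes no sums of pairs, we have $X=Y=G\setminus\{0,u\}$. The pair is exceptional, a contradiction. This proves Theorem 1. ∎
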